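# The affine isocapacitary inequalities from one averaged Knothe map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hong and Ye's sharp inequalities for the general $p$-affine capacity, for all $1\le p<n$ and $\tau\in[-1,1]$. The new step is elementary: averaging a volume-preserving triangular map against a monotone kernel on a sphere gives a triangular map with Jacobian at least 1. The only geometric results quoted are the existence of the Knothe map and the Brunn–Minkowski inequality. No symmetrization, Minkowski problem or affine isoperimetric inequality is assumed.

## 1. Introduction

### 1.1 The theorem

Fix $1\le p<n$, and let $q=p/(p-1)\in(1,\infty]$. Write $|E|$ for volume, $B$ for the open unit ball of $\mathbb R^n$, $\omega=|B|$, and $du$ for the uniform probability measure on $S^{n-1}$. Put
$$A=\int_{S^{n-1}}(u_1)_+^p\,du,\qquad \kappa=\Big(\frac{n-p}{p-1}\Big)^{p-1}\quad(\kappa=1\text{ if }p=1).$$
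For $\tau\in[-1,1]$ and $E:S^{n-1}\to[0,\infty]$, put
$$\varphi_\tau(t)^p=\frac{1+\tau}2\,t_+^p+\frac{1-\tau}2\,t_-^p,\qquad M(E)=\Big(\int_{S^{n-1}}E(u)^{-n/p}\,du\Big)^{-p/n}.$$

The affine energy of $f$ is $H_\tau(f)=M(e_\tau(f,\cdot))$, where
$$e_\tau(f,z)=\int_{\mathbb R^n}\varphi_\tau(-z\cdot\nabla f)^p\,dx.$$
The minus sign does not affect $H_\tau$. For a compact set $K$, the general $p$-affine capacity and the $p$-variational capacity are
$$C_{p,\tau}(K)=\inf_f H_\tau(f),\qquad C_p(K)=\inf_f\int|\nabla f|^p,$$
where $f\in C_c^\infty(\mathbb R^n)$ and $f\ge1$ on $K$. Remark 1 covers Sobolev test functions.

A *Lipschitz star body* is a compact set, star-shaped about the origin, with positive continuous radial function and Lipschitz boundary. For such a body $K$, with outer unit normal $\nu$, put
$$v_\tau(K,z)=\int_{\partial K}\varphi_\tau(z\cdot\nu)^p\,|x\cdot\nu|^{1-p}\,d\mathcal H^{n-1},$$
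$$\Phi_{p,\tau}(K)=M(v_\tau(K,\cdot)),\qquad S_p(K)=\int_{\partial K}|x\cdot\nu|^{1-p}\,d\mathcal H^{n-1}.$$
Infinite values are allowed, with $0\cdot\infty=0$. The weight $|x\cdot\nu|^{1-p}$ is 1 when $p=1$.

**Theorem** (Hong–Ye [HY]). *Let $1\le p<n$ and $|\tau|\le|\eta|\le1$.*

**(a)** *For every compact $K\subset\mathbb R^n$,*
$$n\omega\kappa A\,\big(|K|/\omega\big)^{1-p/n}\le C_{p,\eta}(K)\le C_{p,\tau}(K)\le A\,C_p(K).$$

**(b)** *For every Lipschitz star body $K$,*
$$C_{p,\tau}(K)\le\kappa\,\Phi_{p,\tau}(K),\qquad C_p(K)\le\kappa\,S_p(K),\qquad \Phi_{p,\eta}(K)\le\Phi_{p,\tau}(K)\le A\,S_p(K).$$

**(c)** *All these inequalities are equalities for $K=\bar B$. The first in (a) is an equality for every ellipsoid. The first in (b) is an equality for every origin-symmetric ellipsoid.*

Write $\widehat Q=(Q(K)/Q(\bar B))^{1/(n-p)}$. The theorem then reads
$$\big(|K|/\omega\big)^{1/n}\le\widehat C_{p,\tau}\le\widehat\Phi_{p,\tau}\le\widehat S_p,\qquad \widehat C_{p,\tau}\le\widehat C_p\le\widehat S_p,$$
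with $\widehat C_{p,\tau}$ and $\widehat\Phi_{p,\tau}$ nonincreasing in $|\tau|$. These are the main chains (7) and (8) of [HY], and they contain Theorems 5.1–5.3 there.

### 1.2 Previous proofs

The case $\tau=0$ goes back to Xiao [X], and the comparisons with $S_p$ to Ludwig, Xiao and Zhang [LXZ]. Zhou and Ye [ZY] give a higher-order extension. The difficult part of the theorem is the volume bound in (a). I know of three routes to it.

1. Hong and Ye quote an inequality of Haberl and Schuster [HS2, (5.8)]. That inequality rests on the solution of the $L_p$ Minkowski problem and on the general $L_p$ Petty projection inequality [HS1]. They reach $p=1$ by a limit.

2. The simplest known route is due to Haddad, Jiménez and Montenegro [HJM], and to Nguyen [N] for general $\tau$. It combines an anisotropic Sobolev or Pólya–Szegő inequality with the $L_p$ Busemann–Petty centroid inequality. Marín Sola [MS] recently used it to settle equality and stability for $\tau=0$, $p>1$. The affine difficulty lies in the quoted centroid inequality, whose proofs [P, LYZ, CG, HS1] rest on Steiner symmetrization or shadow systems.

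3. One can symmetrize the function itself. Lin [L] iterates Steiner symmetrizations of Sobolev functions. Haddad and Ludwig [HL] apply the Riesz rearrangement inequality to fractional energies, which converge to the affine energy.

### 1.3 What is new

The new result is Lemma 1, together with the proof of the centroid inequality that it gives. A symmetrization proof needs monotonicity under one symmetrization, continuity of the functional, and a convergence or compactness theorem to reach the ball. Here these are replaced by one explicit map into the centroid body, whose Jacobian is bounded below pointwise by Hölder's inequality. I know of no earlier proof of this kind.

Sections 2 and 3 prove the volume bound in full, including the two inequalities that route 2 quotes. They use no rearrangement, coarea formula or Sard theorem, and they include $p=1$ directly.

The remaining ideas are known. Transport proofs of geometric inequalities go back to Knothe [K] and Gromov; see also [CNV]. The Fubini step in §3.2 is from [HJM, N]. Lemma 3 is classical [M, AFTL], and we obtain it by differentiating the Brunn–Minkowski inequality, in the spirit of [BL]. Section 4 streamlines arguments of [LXZ, HY].

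## 2. Averaging a triangular map

### 2.1 Standard facts

Call a bounded continuous map $T:B\to\mathbb R^n$ *triangular* if each $T_k$ depends only on $x_1,\dots,x_k$, and $\partial_kT_k$ exists and is positive and continuous. Put $J_T=\prod_k\partial_kT_k$. Such a map is injective, and $n$ one-variable substitutions give
$$\int_{T(B)}g=\int_B(g\circ T)\,J_T\qquad(g\ge0\text{ Borel}).\tag{1}$$

**The Knothe map** ([K]; [AGM, §1.3]). *If $L$ is a bounded open convex set with $|L|=\omega$, there is a triangular map $T$ of $B$ onto $L$ with $J_T=1$.*

We recall the construction. Let $b_k$ and $\ell_k$ be the densities of the first $k$ coordinates of uniform random points of $B$ and $L$, with $b_0=\ell_0=1$. Choose $T_k$ successively, increasing in $x_k$, to match the conditional distribution functions of the $k$th coordinates. Then
$$\partial_kT_k(x)=\frac{(b_k/b_{k-1})(x)}{(\ell_k/\ell_{k-1})(Tx)},$$
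and the product telescopes to 1.

**Archimedes' projection.** Let $\sigma$ be the uniform probability measure on $S^{n+1}\subset\mathbb R^{n+2}$, and let $\pi$ be the projection onto the first $n$ coordinates. Then $\pi$ carries $\sigma$ to the uniform probability measure on $B$. Indeed, use the coordinates $(x,s\cos\alpha,s\sin\alpha)$ with $s=\sqrt{1-|x|^2}$. The area element is $s\sqrt{1+|\nabla s|^2}\,dx\,d\alpha=dx\,d\alpha$.

For $y\in B$, define its lift by
$$\tilde y=\big(y,\sqrt{1-|y|^2},\,0\big)\in S^{n+1}.$$

### 2.2 The key lemma

**Lemma 1.** *Let $w:[-1,1]\to\mathbb R$ be nondecreasing, with $\int\zeta_1w(\zeta_1)\,d\sigma(\zeta)=1$. If $T$ is triangular and $J_T\ge1$, then*
$$F(y)=\int_{S^{n+1}}T(\pi\zeta)\,w(\zeta\cdot\tilde y)\,d\sigma(\zeta)$$
*is triangular and $J_F\ge1$.*

*Proof.* For $g\in L^1(\sigma)$, put $Wg(\theta)=\int g(\zeta)\,w(\zeta\cdot\theta)\,d\sigma(\zeta)$. This function is continuous on $S^{n+1}$ by dominated convergence, since $w$ is bounded and has at most countably many jumps. Moreover,
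$$W(g\circ R)=(Wg)\circ R\qquad\text{for }R\in O(n+2).\tag{2}$$
Fix $k$ and take $g=T_k\circ\pi$, so that $F_k(y)=Wg(\tilde y)$.

*Step 1: dependence on the coordinates.* The function $g$ is invariant under all orthogonal maps that fix the first $k$ basis vectors. By (2), so is $Wg$. Hence $F_k$ depends only on $y_1,\dots,y_k$.

*Step 2: the diagonal derivative.* Let $R_\alpha$ be the rotation
$$(\zeta_k,\zeta_{n+1})\mapsto(\zeta_k\cos\alpha+\zeta_{n+1}\sin\alpha,\ \zeta_{n+1}\cos\alpha-\zeta_k\sin\alpha),$$
and put $\dot g(\zeta)=\zeta_{n+1}\,\partial_kT_k(\pi\zeta)$. Since $T_k$ is bounded and increasing in $x_k$, we have $\partial_kT_k\in L^1(B)$, and so $\dot g\in L^1(\sigma)$.

If $\zeta_{n+2}\ne0$, the orbit of $\zeta$ projects into $B$, and
$$g(R_\beta\zeta)-g(\zeta)=\int_0^\beta\dot g(R_\alpha\zeta)\,d\alpha.$$
By Fubini's theorem and (2),
$$Wg(R_\beta\tilde y)-Wg(\tilde y)=\int_0^\beta W\dot g(R_\alpha\tilde y)\,d\alpha.$$
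Put $s=\sqrt{1-|y|^2}$. For small $\beta$, the point $R_\beta\tilde y$ is the lift of $y$ with $y_k$ replaced by $y_k\cos\beta+s\sin\beta$. Differentiating at $\beta=0$ gives
$$\partial_kF_k(y)=\frac1s\int\partial_kT_k(\pi\zeta)\,\zeta_{n+1}\,w(\zeta\cdot\tilde y)\,d\sigma(\zeta),\tag{3}$$
which is continuous in $y$.

*Step 3: one probability density for all $k$.* Average (3) over the reflection $\zeta_{n+1}\mapsto-\zeta_{n+1}$. This gives $\partial_kF_k(y)=\int(\partial_kT_k\circ\pi)\,m\,d\sigma$, where
$$m(\zeta)=\frac{\zeta_{n+1}}{2s}\Big[w(y\cdot\pi\zeta+s\zeta_{n+1})-w(y\cdot\pi\zeta-s\zeta_{n+1})\Big].$$
The function $m$ does not depend on $k$. It is nonnegative because $w$ is nondecreasing.

By rotational symmetry and the normalization of $w$, we have $\int\zeta\,w(\zeta\cdot\tilde y)\,d\sigma=\tilde y$. The $(n+1)$st coordinate of this identity says that $\int m\,d\sigma=1$. Therefore $\partial_kF_k(y)>0$, and Hölder's inequality gives
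$$J_F(y)=\prod_{k=1}^n\int(\partial_kT_k\circ\pi)\,m\,d\sigma\ \ge\ \Big(\int(J_T\circ\pi)^{1/n}\,m\,d\sigma\Big)^n\ge1.\qquad\square$$

### 2.3 The centroid inequality

Put
$$c=\int(\zeta_1)_+^p\,d\sigma=\frac1\omega\int_B(x_1)_+^p\,dx=\frac{n}{n+p}\,A.$$
For a nonempty bounded open convex set $L$, the function
$$h(\xi)=\Big(\frac1{c|L|}\int_L(z\cdot\xi)_+^p\,dz\Big)^{1/p}\tag{4}$$
is nonnegative and sublinear. It is therefore the support function of the compact convex set
$$Z=\{x:\ x\cdot\xi\le h(\xi)\text{ for all }\xi\},$$
which contains the origin.

**Corollary 2** (the asymmetric centroid inequality of [HS1]). $|Z|\ge|L|$.

*Proof.* By scaling, assume $|L|=\omega$. Let $T:B\to L$ be the Knothe map. Apply Lemma 1 with $w(t)=t^{p-1}/c$ for $t>0$ and $w(t)=0$ for $t\le0$.

The function $\zeta\mapsto w(\zeta\cdot\tilde y)$ is nonnegative and has $L^q(\sigma)$-norm $c^{-1/p}$. The map $T\circ\pi$ carries $\sigma$ to the uniform probability measure on $L$. So Hölder's inequality gives
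$$F(y)\cdot\xi\le c^{-1/p}\Big(\int\big(T(\pi\zeta)\cdot\xi\big)_+^p\,d\sigma\Big)^{1/p}=h(\xi).$$
Thus $F(B)\subset Z$, and (1) gives $|Z|\ge\int_BJ_F\ge\omega$. $\square$

## 3. The volume bound

In this section $K$ is compact, $f\in C_c^\infty$, and $f\ge1$ on $K$. We assume $|K|>0$, since otherwise the volume bound is trivial.

### 3.1 A consequence of Brunn–Minkowski

The Brunn–Minkowski inequality [G] states that $|X+Y|^{1/n}\ge|X|^{1/n}+|Y|^{1/n}$ for nonempty compact sets $X,Y\subset\mathbb R^n$.

**Lemma 3.** *If $Z\ni0$ is a compact convex set with support function $h$, then*
$$\int h(-\nabla f)^p\ge n\kappa\,|Z|^{p/n}\,|K|^{1-p/n}.$$

*Proof.* For $0<t<1$, put $V(t)=|\{f\ge t\}|\ge|K|$. For $0<\varepsilon<1$, put $f_\varepsilon(x)=\max_{z\in Z}f(x-\varepsilon z)$. These functions vanish outside a fixed compact set, and $f_\varepsilon=f+\varepsilon h(-\nabla f)+O(\varepsilon^2)$ uniformly. Since $\{f_\varepsilon\ge t\}=\{f\ge t\}+\varepsilon Z$, Brunn–Minkowski gives
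$$|\{f_\varepsilon\ge t\}|-V(t)\ge\varepsilon\, n|Z|^{1/n}V(t)^{1-1/n}.$$

Integrate this against a nonnegative $\psi\in C_c(0,1)$, extended by zero. The left side becomes $\int(\Psi(f_\varepsilon)-\Psi(f))\,dx$, where $\Psi(t)=\int_0^t\psi$. Divide by $\varepsilon$ and let $\varepsilon\to0$:
$$\int\psi(f)\,h(-\nabla f)\,dx\ge n|Z|^{1/n}\int_0^1\psi(t)\,V(t)^{1-1/n}\,dt.$$
This compares two finite Borel measures on $(0,1)$, so it holds for every Borel $\psi\ge0$ vanishing outside $(0,1)$. Choose $\psi=V^{-(1-1/n)}$ on $(0,1)$. Hölder's inequality gives
$$n|Z|^{1/n}\le\|\psi(f)\|_q\,\|h(-\nabla f)\|_p.\tag{5}$$

If $p=1$, the bound $\|\psi(f)\|_\infty\le|K|^{-(1-1/n)}$ finishes the proof.

If $p>1$, let $E_r=\{x:0<f(x)<1,\ V(f(x))\le r\}$. When $E_r$ is nonempty, the disjoint sets $E_r$ and $K$ both lie in the nested union of the sets $\{f\ge t\}$ with $V(t)\le r$. Hence $|E_r|\le(r-|K|)_+$. With $\gamma=q(1-1/n)=1+\frac{n-p}{n(p-1)}$, we get
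$$\|\psi(f)\|_q^q=\int_0^\infty\gamma r^{-\gamma-1}|E_r|\,dr\le\frac{|K|^{1-\gamma}}{\gamma-1}.$$
Equivalently, $\|\psi(f)\|_q^p\le n^{p-1}\kappa^{-1}|K|^{-(1-p/n)}$. Substitute this into the $p$th power of (5). $\square$

### 3.2 The bound for $\tau=1$

The function $z\mapsto e_1(f,z)$ is convex and positively $p$-homogeneous. It is positive for $z\ne0$: otherwise $f$ would be monotone on every line parallel to $z$, and would vanish because its support is compact. So $L=\{z:e_1(f,z)<1\}$ is a bounded open convex set. Polar coordinates give
$$H_1(f)=\Big(\frac{\omega}{|L|}\Big)^{p/n},\qquad\int_Le_1(f,z)\,dz=\frac n{n+p}\,|L|.$$

Let $h$ and $Z$ be associated with $L$ by (4). Fubini's theorem, Lemma 3 and Corollary 2 give, in turn,
$$\frac1A=\frac1{c|L|}\int_Le_1(f,z)\,dz=\int h(-\nabla f)^p\ \ge\ n\kappa\,|Z|^{p/n}|K|^{1-p/n}\ \ge\ \frac{n\kappa\,\omega^{p/n}|K|^{1-p/n}}{H_1(f)}.$$
Taking the infimum over $f$, we obtain
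$$C_{p,1}(K)\ge n\omega\kappa A\,\big(|K|/\omega\big)^{1-p/n}.\tag{6}$$

## 4. The rest of the theorem

### 4.1 Two uses of convexity

Let $E_\tau$ denote either $e_\tau(f,\cdot)$ or $v_\tau(K,\cdot)$. Then
$$E_\tau(u)=\frac{1+\tau}2E_1(u)+\frac{1-\tau}2E_1(-u).\tag{7}$$
Since $t\mapsto t^{-n/p}$ is convex, the function $\tau\mapsto\int E_\tau^{-n/p}\,du$ is convex. It is also even, so it is nondecreasing in $|\tau|$. Together with Jensen's inequality, this gives
$$M(E_\eta)\le M(E_\tau)\le\int E_\tau\,du\qquad(|\tau|\le|\eta|).\tag{8}$$
Since $\int\varphi_\tau(u\cdot\xi)^p\,du=A|\xi|^p$, we also have
$$\int e_\tau(f,u)\,du=A\int|\nabla f|^p,\qquad\int v_\tau(K,u)\,du=A\,S_p(K).\tag{9}$$
Now (6), (8) and (9) prove all of (a), and the last chain in (b).

### 4.2 One test function

**Lemma 4.** *Let $K$ be a Lipschitz star body and let $\kappa'>\kappa$. There is $f\in C_c^\infty$, with $0\le f\le1$ and $f=1$ near $K$, such that $e_\tau(f,z)\le\kappa'\,v_\tau(K,z)$ for all $z$ and $\tau$.*

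*Proof.* Choose a bounded probability density $a$ on an interval $[r,R]\subset(1,\infty)$ such that $\int a(s)^ps^{n-1}\,ds\le\kappa'$. For $p=1$, it suffices to take $R$ close to 1. For $p>1$, take $a$ proportional to $s^{-(n-1)/(p-1)}$. The integral then equals $\big(\int_r^Rs^{-(n-1)/(p-1)}ds\big)^{1-p}$, which tends to $\kappa$ as $r\to1$ and $R\to\infty$.

Put $g=\int_r^R a(s)\mathbf 1_{sK}\,ds$. Then $g=1$ on $rK$, which is a neighbourhood of $K$. Let $f=g*\rho$, where $\rho\ge0$ is an even mollifier with support so small that $f=1$ near $K$.

Since $K$ is star-shaped, $x\cdot\nu\ge0$ almost everywhere on $\partial K$. For $G\in C_c^1$ we have the polar formula
$$\int G=\int_0^\infty\!\!\int_{\partial K}G(sx)\,(x\cdot\nu)\,s^{n-1}\,d\mathcal H^{n-1}ds,$$
because $\frac d{ds}\int_{sK}G=s^{n-1}\int_K\operatorname{div}\big(xG(sx)\big)\,dx$.

By (7) it suffices to treat $\tau=1$, and we may assume $v_1(K,z)<\infty$. For $0\le\phi\in C_c^\infty$, the divergence theorem, Hölder's inequality and the polar formula give
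$$\int g\;z\cdot\nabla\phi=\int_r^R\!\!\int_{\partial K}a(s)\,\phi(sx)\,(z\cdot\nu)\,s^{n-1}\,d\mathcal H^{n-1}ds\le\big(\kappa'v_1(K,z)\big)^{1/p}\|\phi\|_q.$$
Replace $\phi$ by $\phi*\rho$, which does not increase $\|\phi\|_q$, and integrate by parts:
$$\int(-z\cdot\nabla f)\,\phi\le\big(\kappa'v_1(K,z)\big)^{1/p}\|\phi\|_q.$$
The supremum of the left side over $\phi\ge0$ with $\|\phi\|_q\le1$ is $e_1(f,z)^{1/p}$. $\square$

Applying $M$ to the inequality of Lemma 4 gives $C_{p,\tau}(K)\le\kappa'\Phi_{p,\tau}(K)$. Integrating it over the sphere and using (9) gives $C_p(K)\le\kappa'S_p(K)$. Letting $\kappa'\downarrow\kappa$ completes (b).

### 4.3 Equality

Directly from the definitions, $S_p(\bar B)=n\omega$ and $\Phi_{p,\tau}(\bar B)=n\omega A$. By (a) and (b),
$$n\omega\kappa A\le C_{p,\tau}(\bar B)\le A\,C_p(\bar B)\le A\kappa\,S_p(\bar B)=n\omega\kappa A.$$
So equality holds throughout for the ball.

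For $\Lambda\in GL(n)$, changes of variables give
$$e_\tau(f\circ\Lambda^{-1},z)=|\det\Lambda|\,e_\tau(f,\Lambda^{-1}z),\qquad v_\tau(\Lambda\bar B,z)=|\det\Lambda|\,v_\tau(\bar B,\Lambda^{-1}z).$$
For the second identity, note that $(x\cdot\nu)\,d\mathcal H^{n-1}$ is multiplied by $|\det\Lambda|$, while $\nu/(x\cdot\nu)$ transforms by $\Lambda^{-T}$.

For a positively $p$-homogeneous $E$, polar coordinates give $M(E)=(\omega/|\{E<1\}|)^{p/n}$. Hence passing from $\bar B$ to $\Lambda\bar B$ multiplies both $C_{p,\tau}$ and $\Phi_{p,\tau}$ by $|\det\Lambda|^{1-p/n}$. It multiplies $|K|^{1-p/n}$ by the same factor. Since capacity and volume are translation invariant, (c) follows. The theorem is proved. $\blacksquare$

## 5. Remarks

**Remark 1 (Sobolev test functions).** Hong and Ye also define the capacity using several classes of $W^{1,p}$ functions. The proof covers each class. Section 4.1 applies to any $f$, and the function of Lemma 4 belongs to all of the classes.

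For the volume bound, let $f\in W^{1,p}$ with $f\ge1$ almost everywhere on $K$, and take $f_j\in C_c^\infty$ converging to $f$ in $W^{1,p}$. Fatou's lemma gives $H_\tau(f)\ge\limsup_j H_\tau(f_j)$. For $0<t<1$, apply the volume bound to $f_j/t$ and the compact set $K\cap\{f_j\ge t\}$, whose volume tends to $|K|$. Then let $j\to\infty$ and $t\to1$.

**Remark 2 (the case $p=1$).** Since $\int z\cdot\nabla f=0$ and $\int_{\partial K}z\cdot\nu=0$, neither $C_{1,\tau}$ nor $\Phi_{1,\tau}$ depends on $\tau$.

For a convex body $K$ they are equal. Indeed, $v_1(K,u)$ is the $(n-1)$-volume of the projection of $K$ onto $u^\perp$. On each line parallel to $u$ that meets $K$, the integral of $(-u\cdot\nabla f)_+$ is at least 1. So $e_1(f,u)\ge v_1(K,u)$, which gives the reverse of the inequality in (b).

Proposition 5.1 of the May 2017 version of [HY] asserts this equality for all compact domains with piecewise $C^1$ boundary. That auxiliary statement is false. For the shell $K=\{\frac12\le|x|\le1\}$,
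$$C_{1,\tau}(K)\le C_{1,\tau}(\bar B)=n\omega A<(1+2^{1-n})\,n\omega A=\Phi_{1,\tau}(K).$$
The main chains need only the inequality in (b), which was proved above for $p=1$ as well.
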